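\documentclass[a4paper,12pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\tr}{trace}
\def\<{\langle}
\def\>{\rangle}

\title{SUBMANIFOLDS WITH HOMOTHETIC GAUSS MAP IN ARBITRARY CODIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
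We prove that a locally irreducible and locally full submanifold of a space form with homothetic Gauss map is part of an Einstein symmetric $R$-space, unless its codimension $p$ is at least three and its normal holonomy is $SO(p)$, $U(p/2)$ or $Sp(p/4)Sp(1)$. This extends the known classifications for flat normal bundle and for codimension two. We also disprove de Freitas' conjecture on homothetic Gauss maps: it fails in codimension three, the lowest possible, and in high codimension every compact Riemannian manifold has an isometric embedding with homothetic Gauss map.
\end{abstract}

\section{Introduction and statement of the main results}

The Gauss map of a Euclidean submanifold records how its tangent spaces turn, and the metric that it induces is the \emph{third fundamental form}. By a formula of Obata \cite{Ob}, this form equals
\begin{equation}\label{third}
\III(X,Y)=\sum_{i=1}^n\<\al(X,e_i),\al(Y,e_i)\>,
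\end{equation}
where $\al$ is the second fundamental form and $e_1,\dots,e_n$ is an orthonormal tangent basis. The formula makes sense for any isometric immersion $f:M^n\to\Q_c^{n+p}$ into the simply connected space form of curvature $c$. We say that $f$ has \emph{homothetic Gauss map} if $\III=\frac1{r^2}\<\cdot,\cdot\>$ for a constant $r>0$. Our subject is the classification of these immersions. Throughout, $M^n$ is connected, all maps are smooth and $p\geq1$. Completeness is not assumed.

If $H$ denotes the mean curvature vector, the Gauss equation gives
\begin{equation}\label{ricci}
\III=n\<\al,H\>-\mathrm{Ric}+(n-1)c\<\cdot,\cdot\>.
\end{equation}
Hence minimal Einstein submanifolds of spheres provide examples. Among them are the standard embeddings of the Einstein symmetric $R$-spaces, such as the projective spaces, the Grassmannians and the irreducible compact Hermitian symmetric spaces.

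Two cases of the problem have been solved. N\"olker \cite{No} showed that the Euclidean examples with flat normal bundle are products of round spheres and curves of constant curvature. De Freitas \cite{Fr} settled codimension two in all space forms, where the Veronese surface in $\Sph^4$ is the only substantial irreducible example. He conjectured that, in any codimension, an irreducible example with $n\geq2$ is Einstein and is minimal in some sphere. Related rigidity theorems, which concern the flat part of the normal bundle, can be found in \cite{DO} and \cite{CLO}.

We show that both classifications are cases of a theorem of Berger type. By the \emph{normal holonomy} of $f$ we mean the restricted holonomy group of its normal connection. We call $f$ \emph{locally irreducible} if its restriction to no open subset splits as an extrinsic product, and \emph{locally full} if it maps no open subset into a totally umbilical hypersurface. Totally geodesic submanifolds are counted as totally umbilical.

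\begin{theorem}\label{main}
Let $f:M^n\to\Q_c^{n+p}$, $n\geq2$, be a locally irreducible and locally full isometric immersion with homothetic Gauss map. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $c>0$ and $f(M^n)$ is an open subset of the standard minimal embedding of an Einstein symmetric $R$-space;
\item[(ii)] $p\geq3$ and the normal holonomy is $SO(p)$, $U(p/2)$ or $Sp(p/4)Sp(1)$, in its standard representation.
\end{enumerate}
In particular, (i) holds whenever the normal holonomy is not transitive on the unit normal sphere.
\end{theorem}

There is also a version without assumptions of irreducibility or fullness. Call an irreducible summand of the normal holonomy representation \emph{large} if it has dimension $q\geq3$ and the group acts on it as the standard $SO(q)$, $U(q/2)$ or $Sp(q/4)Sp(1)$.

\begin{theorem}\label{product}
Let $f:M^n\to\Q_c^{n+p}$ be an isometric immersion with homothetic Gauss map whose normal holonomy has no large summand. Then, near every point, $f$ is an extrinsic product of curves of constant curvature, totally umbilical submanifolds and standard embeddings of Einstein symmetric $R$-spaces.
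\end{theorem}

The hypothesis on the holonomy is automatic if the normal bundle is flat or if $p\leq2$. Apart from the sphere itself, the Veronese surface is the only Einstein symmetric $R$-space of codimension at most two in its sphere. Thus Theorem \ref{product} recovers the classifications of \cite{No} and \cite{Fr}, and its proof does not use them.

In case (i) of Theorem \ref{main} the conclusion of de Freitas' conjecture holds. The conjecture itself fails as soon as case (ii) becomes possible.

\begin{theorem}\label{three}
\begin{enumerate}
\item[(a)] The map $q\mapsto(2q,\,qi\bar q)$ embeds the unit quaternions in $\Sph^6(\sqrt5)$ as a compact, homogeneous, locally irreducible submanifold of codimension three. Its Gauss map is homothetic, but it is neither Einstein nor minimal.
\item[(b)] For every $c\in\R$ there is a locally irreducible analytic surface in $\Q_c^5$ with homothetic Gauss map and nonconstant Gaussian curvature.
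\end{enumerate}
\end{theorem}

In high codimension the condition places no restriction at all on the metric of a compact manifold.

\begin{theorem}\label{universal}
Let $M^n$ be a compact Riemannian manifold without boundary. For every sufficiently small $r>0$ there is an isometric embedding of $M^n$ into some Euclidean space with $\III=\frac1{r^2}\<\cdot,\cdot\>$. More precisely, such an embedding exists whenever some Euclidean isometric immersion of $M^n$ satisfies $\III<\frac1{r^2}\<\cdot,\cdot\>$.
\end{theorem}

Theorems of Berger type for the normal holonomy are known for submanifolds with constant principal curvatures, through Thorbergsson's theorem (see \cite{BCO}), and for complete complex submanifolds \cite{CDO}. Olmos conjectured one for homogeneous submanifolds; see \cite{OR} for partial results, including one for minimal submanifolds of codimension $\frac12n(n+1)-1$. Our method is different. It rests on a pointwise vanishing theorem, proved by an averaging argument modelled on the Matsushima-type formulas of Corlette \cite{Co} and Mok--Siu--Yeung \cite{MSY}. Theorem \ref{universal} is obtained by the method of Nash \cite{Na}. It is close to Gromov's results on isometric immersions with prescribed curvature, \cite[\S3.1.5]{Gr} and \cite{Gr2}.

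\section{Normal holonomy and parallel submanifolds}

This section collects the known results used in the classification. An \emph{irreducible $s$-representation} is the representation of the connected isotropy group of an irreducible Riemannian symmetric space of compact or noncompact type.

\begin{theorem}[Olmos \cite{Ol}]\label{olmos}
The normal space of a submanifold of a space form is an orthogonal sum of lines fixed by the normal holonomy and of subspaces on which this group acts as an irreducible $s$-representation.
\end{theorem}

The symmetric spaces of rank one give the standard representations of $SO(q)$, $U(q/2)$ and $Sp(q/4)Sp(1)$, and the representation of $Spin(9)$ on $\R^{16}$. Therefore a summand which is not large has dimension at most two, or has rank at least two, or is the representation of $Spin(9)$.

For $c\neq0$ we view $\Q_c^N$ as a quadric in Euclidean or Lorentz space. An \emph{extrinsic product} in $\Q_c^N$ is a product of immersions into orthogonal factors of the flat ambient space, possibly with a constant factor, whose image lies in $\Q_c^N$. For $c<0$ we also allow a Euclidean product inside a horosphere. By Moore's lemma \cite{Mo} and its versions for space forms \cite[Chapter 8]{DT}, an orthogonal decomposition of $TM$ into parallel distributions invariant under all shape operators locally splits $f$ as an extrinsic product. We identify the factors with the restrictions of $f$ to the leaves.

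Let $\fk\oplus\mathfrak p$ be the Cartan decomposition of an irreducible symmetric space $G/K$ of noncompact type, and let $0\ne v\in\mathfrak p$ satisfy $(\mathrm{ad}\,v)^3=\mathrm{ad}\,v$. Up to scale, the orbit $\mathrm{Ad}(K)v$ is the \emph{standard embedding of a symmetric $R$-space}. It is minimal in the sphere of $\mathfrak p$ that contains it.

\begin{theorem}[Ferus \cite{Fe}, Takeuchi \cite{Ta}, Backes--Reckziegel \cite{BR}]\label{ferus}
A submanifold of a space form with parallel second fundamental form is an open subset of an extrinsic product, each of whose factors is either totally umbilical or the standard embedding of a symmetric $R$-space in a totally umbilical sphere.
\end{theorem}

We also need the following facts on surfaces.

\begin{theorem}[Kenmotsu \cite{Ke}, Bryant \cite{Br}]\label{surfaces}
Consider a minimal surface of constant Gaussian curvature in $\Q_c^N$ which is not totally geodesic. Then $c>0$ and the Gaussian curvature is nonnegative. If $N=4$, the surface is part of a Clifford torus or of a Veronese surface, and so has parallel second fundamental form.
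\end{theorem}

\section{The algebraic vanishing theorem}

Here we prove the algebraic statement through which the holonomy enters Theorems \ref{main} and \ref{product}.

Let $V$ be a Euclidean vector space, and give $\mathrm{End}(V)$ the inner product $\<S,S'\>=\tr(S^tS')$. If $A$ is self-adjoint, then so is $\mathrm{ad}\,A=[A,\cdot\,]$. Let $K\subset SO(W)$ be an irreducible $s$-representation with Lie algebra $\fk\subset\mathfrak{so}(W)=\Lambda^2W$. We consider linear maps $\xi\mapsto A_\xi$ and $\xi\mapsto B_\xi$ from $W$ to the self-adjoint endomorphisms of $V$. Their values on an orthonormal basis $(\xi_a)$ are written $A_a$ and $B_a$.

\begin{proposition}\label{vanish}
Suppose that $K$ has rank at least two as an $s$-representation, or is $Spin(9)\subset SO(16)$. Assume that $\sum_a[A_a,B_a]=0$ and that
\begin{equation}\label{relations}
\sum_{a,b}w_{ab}[A_a,A_b]=0,\qquad\sum_{a,b}w_{ab}[A_a,B_b]=0
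\end{equation}
for every $w\in\Lambda^2W$ orthogonal to $\fk$. Then $[A_\xi,B_\xi]=0$ for all $\xi\in W$.
\end{proposition}

We begin with a computation on root systems.

\begin{lemma}\label{roots}
Consider an irreducible root system in a Euclidean space $\fa$ of dimension $d\geq2$. Let $b$ run through unit normals to the reflection hyperplanes, one for each hyperplane, and set
\[
P(l)=|l|^4+\sum_b\big(\<b,l\>^2|l|^2-2\<b,l\>^4\big),\qquad
P_1(l)=\sum_b\<b,l\>^2\big(|l|^2-\<b,l\>^2\big).
\]
Then $P_1(l)>0$ for $l\neq0$. Moreover $P\geq0$, except in type $G_2$, where $P=-\frac12|l|^4$ and $P_1=\frac34|l|^4$.
\end{lemma}

\begin{proof}
Take $|l|=1$. If $P_1(l)=0$, every root is parallel or orthogonal to $l$, which contradicts irreducibility. If there are $g$ hyperplanes, invariance under the Weyl group gives $\sum_b\<b,l\>^2=g/d$. For the classical types use the standard coordinates and put $\sigma=\sum_il_i^4\leq1$. Expanding the fourth powers gives
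\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{type}&g/d&2\sum_b\<b,l\>^4&P(l)\\ \hline
A_d&(d+1)/2&\big((d+1)\sigma+3\big)/2&\big(d-(d+1)\sigma\big)/2\\
B_d,\ C_d,\ BC_d&d&(d-2)\sigma+3&(d-2)(1-\sigma)\\
D_d,\ d\geq4&d-1&(d-4)\sigma+3&1+(d-4)(1-\sigma)
\end{array}
\]
In type $A_d$ the $d+1$ coordinates add up to zero, so $\sigma\leq\max_il_i^2\leq d/(d+1)$. Thus $P\geq0$ in all three rows.

The exceptional Weyl groups have no basic invariant of degree four, so their invariant quartics are multiples of $|l|^4$. Averaging over the sphere gives $\sum_b\<b,l\>^4=3g/(d(d+2))$, and hence
\[
P(l)=1+\frac{g(d-4)}{d(d+2)}.
\]
This is positive for $F_4$, $E_6$, $E_7$ and $E_8$. For $G_2$ we have $d=2$ and $g=6$, which gives the stated values.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanish}]
The symmetric bilinear form
\[
S(\xi,\eta)=\tfrac12\big([A_\xi,B_\eta]+[A_\eta,B_\xi]\big)
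\]
has zero trace over $W$. We must show that $S=0$.

\medskip
a) \emph{Rank at least two.} We use the following standard facts; see \cite{He} and \cite{BCO}. A maximal abelian subspace $\fa\subset W$ meets every $K$-orbit and is orthogonal to the orbits. Its restricted root system is irreducible. With $b$ as in Lemma \ref{roots}, we have $W=\fa\oplus\bigoplus_bW_b$, where $W_b$ is the sum of the root spaces of the roots proportional to $b$. Put $m_b=\dim W_b\geq1$. The identity component $K_b$ of the pointwise stabilizer of $\fa\cap b^\perp$ preserves $U_b=\R b\oplus W_b$ and is transitive on its unit sphere.

For $k\in K$ let $S_k(\xi,\eta)=S(k\xi,k\eta)$. If $\xi,\eta\in\fa$, then $k\xi\wedge k\eta\perp\fk$. By \eqref{relations}, the operators $A_{k\xi}$, $\xi\in\fa$, commute, and $S_k(\xi,\eta)=[A_{k\xi},B_{k\eta}]$. In a common orthonormal eigenbasis, with eigenvalues $\lambda_i(\xi)$, the $(i,j)$ entry of $S_k(\xi,\eta)$ is
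\[
(\lambda_i(\xi)-\lambda_j(\xi))\,(B_{k\eta})_{ij}.
\]
This bilinear form on $\fa$ is symmetric and has rank at most one. It therefore equals $\pm\<l,\xi\>\<l,\eta\>$ for some $l\in\fa$. So there is a finite list $L(k)$ of vectors in $\fa$ such that
\begin{equation}\label{gram}
\<S_k(\xi,\eta),S_k(\xi',\eta')\>=\sum_{l\in L(k)}\<l,\xi\>\<l,\eta\>\<l,\xi'\>\<l,\eta'\>
\end{equation}
for all $\xi,\eta,\xi',\eta'\in\fa$. For a quartic form $F$ on $\fa$ define
\[
\mu(F)=\int_K\sum_{l\in L(k)}F(l)\,dk.
\]
The integrand is smooth by \eqref{gram}, and $\mu(F)\geq0$ whenever $F\geq0$. It suffices to prove that $\mu(|l|^4)=0$. Indeed, $S_k$ then vanishes on $\fa$ for every $k$, and $W=K\fa$.

Consider the following $\mathrm{End}(V)$-valued functions of $k\in K$:
\[
\varphi=\tr S_k|_\fa,\qquad s_b=S_k(b,b),\qquad\psi_b=\varphi-s_b,\qquad t_b=\frac{\tr S_k|_{U_b}}{m_b+1}.
\]
The functions $\psi_b$ and $t_b$ are right $K_b$-invariant, and $t_b$ is the right $K_b$-average of $s_b$. In the $L^2$ inner product on $K$ we therefore have
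\[
(t_b,\psi_b)=(s_b,\psi_b),\qquad(t_b,s_b)=\|t_b\|^2.
\]
Since $S$ is traceless, $\varphi+\sum_b((m_b+1)t_b-s_b)=0$. Taking the inner product with $\varphi=\psi_b+s_b$, we obtain
\[
0=\|\varphi\|^2+\sum_b\Big(m_b(s_b,\psi_b)-\|s_b\|^2+(m_b+1)\|t_b\|^2\Big).
\]
By \eqref{gram},
\[
\|\varphi\|^2=\mu(|l|^4),\quad\|s_b\|^2=\mu(\<b,l\>^4),\quad(s_b,\psi_b)=\mu\big(\<b,l\>^2(|l|^2-\<b,l\>^2)\big)\geq0.
\]
Using $m_b\geq1$, we conclude that
\begin{equation}\label{key}
0\geq\mu(P)+2\sum_b\|t_b\|^2,\qquad\mu(P_1)=\sum_b(t_b,\psi_b).
\end{equation}

If the type is not $G_2$, then $P\geq0$ forces every $t_b$ to vanish. Hence $\mu(P_1)=0$, and $\mu(|l|^4)=0$ because $P_1$ is positive definite.

In type $G_2$, each $b$ is orthogonal to exactly one other normal $b'$, and $\psi_b=s_{b'}$. The sum and the difference of two orthogonal roots of $G_2$ are not roots. Thus $K_{b'}$, which fixes $b$, also preserves $W_b$. It follows that $t_b$ is right $K_{b'}$-invariant, so that $(t_b,\psi_b)=(t_b,t_{b'})$. Therefore
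\[
\tfrac34\mu(|l|^4)=\sum_b(t_b,t_{b'})\leq\sum_b\|t_b\|^2.
\]
Now \eqref{key} gives $0\geq(-\frac12+\frac32)\mu(|l|^4)$, as required.

\medskip
b) \emph{The group $Spin(9)$.} Let $\Pi$ be the orthogonal projection of $\Lambda^2W$ onto $\fk^\perp$. As $\fk$ is simple, $I-\Pi$ is a multiple of the curvature operator of the Cayley plane. Hence the components $\Pi_{abcd}$ satisfy the first Bianchi identity. For a real matrix $T$ set
\[
Q(T)=\sum\Pi_{abcd}T_{ac}T_{bd}.
\]
Since $Q(T^t)=Q(T)$, the symmetric and skew parts of $T$ contribute separately. If $T\in\fk$, the Bianchi identity gives $Q(T)=\frac12\sum\Pi_{abcd}T_{ab}T_{cd}=0$.

Let $\gamma_1,\dots,\gamma_9$ be the anticommuting symmetric involutions of $\R^{16}$ that define the representation. The elements $\gamma_i\gamma_j/\sqrt8$, $i<j$, form an orthonormal basis of $\fk\subset\Lambda^2W$. So, for $T$ symmetric and traceless,
\[
Q(T)=-|T|^2-\tfrac18\Big\<\sum_{i<j}(\gamma_i\gamma_j)T(\gamma_i\gamma_j)^{-1},T\Big\>.
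\]
The traceless symmetric matrices have an orthogonal basis consisting of the nine $\gamma_i$ and the $126$ products of four distinct $\gamma_i$. On these the sum of conjugations has eigenvalues $28-8=20$ and $16-20=-4$, respectively. Thus $Q(T)\leq-\frac12|T|^2$.

Now put $T_{ab}=[A_a,B_b]$. The first relation in \eqref{relations} gives
\[
\sum\Pi_{abcd}\<T_{ac},T_{bd}\>=\tfrac12\sum\Pi_{abcd}\big\<B_c,[[A_a,A_b],B_d]\big\>=0.
\]
The left-hand side is the sum of the values of $Q$ on the components of $T$ in an orthonormal basis of $\mathrm{End}(V)$. The skew part of each component lies in $\fk$, by the second relation in \eqref{relations}. Its symmetric part is the corresponding component of $S$. Hence $S=0$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{product}}

In this section $f:M^n\to\Q_c^{n+p}$ has homothetic Gauss map. After rescaling and passing to the universal cover, we assume that $r=1$ and that $M^n$ is simply connected.

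Let $B=\nabla\al$, which is totally symmetric by the Codazzi equation. Define self-adjoint operators $B_\xi(X)$ by $\<B_\xi(X)Y,Z\>=\<B(X,Y,Z),\xi\>$. Thus $B_\xi(X)$ is the covariant derivative of the shape operator $A_\xi$ when $\xi$ is parallel along a curve with velocity $X$. The index $a$ refers to an orthonormal normal basis.

\begin{lemma}\label{first}
For every tangent vector $X$,
\begin{equation}\label{basic}
\sum_aA_a^2=I,\qquad\sum_aA_aB_a(X)=0=\sum_aB_a(X)A_a.
\end{equation}
\end{lemma}

\begin{proof}
The first identity restates the hypothesis. Its derivative says that the tensor $\sum_a\<B_a(X)Y,A_aZ\>$ is skew in $Y,Z$. This tensor is also symmetric in $X,Y$, so it vanishes. This proves the second identity, and the third is its transpose.
\end{proof}

Let $\CC_x$ be the algebra of endomorphisms of $T_xM$ that commute with all shape operators. It is closed under transposition. Its dimension is upper semicontinuous, hence locally constant on an open dense set $U$. We take $U$ maximal. Over $U$ the algebras $\CC_x$ form a smooth bundle $\CC$.

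\begin{lemma}\label{commutant}
Over $U$, the bundle $\CC$ is parallel and its elements commute with every $B_\xi(X)$.
\end{lemma}

\begin{proof}
Put $\Phi(S)=\sum_aA_aSA_a$. By \eqref{basic},
\[
\sum_a|[A_a,S]|^2=2\<S-\Phi(S),S\>,
\]
so that $\CC=\ker(\Phi-I)$. Let $S$ be a local section of $\CC$ and let $S'=\nabla_XS$. Differentiating $[S,A_a]=0$ gives
\[
[S',A_a]+[S,B_a(X)]=0.
\]
Multiply on the left by $A_a$ and sum over $a$. The second term contributes $[S,\sum_aA_aB_a(X)]=0$, and we are left with $\Phi(S')=S'$. Thus $S'\in\CC$, and the displayed equation yields $[S,B_a(X)]=0$.
\end{proof}

A \emph{block} is a minimal nonzero subspace of $T_xM$ invariant under both $\CC_x$ and the shape operators. The orthogonal projections onto blocks are the minimal self-adjoint idempotents of the center of $\CC_x$. So there are finitely many blocks, and $T_xM$ is their orthogonal sum. By Lemma \ref{commutant}, near each point of $U$ the blocks form parallel distributions. Moreover, $B$ vanishes whenever two of its arguments lie in different blocks.

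Next we bring in the normal holonomy. Theorem \ref{olmos} gives an orthogonal decomposition
\[
N_fM=N_1\oplus\dots\oplus N_m
\]
into parallel subbundles. Each of them is a line bundle or carries an irreducible $s$-representation. Suppose that $w\in\Lambda^2N_fM(x)$ is orthogonal to the holonomy algebra. Then its parallel transport along any curve is orthogonal to the values of the normal curvature tensor. By the Ricci equation, $\sum w_{ab}[A_a,A_b]=0$ along the curve. Differentiating, we get
\begin{equation}\label{hol}
\sum_{a,b}w_{ab}[A_a,A_b]=0,\qquad\sum_{a,b}w_{ab}[A_a,B_b(X)]=0.
\end{equation}

\begin{lemma}\label{summands}
If $\xi\in N_i$, $\eta\in N_j$ and $i\neq j$, then $[A_\xi,A_\eta]=0$ and $[A_\xi,B_\eta(X)]=0$. Moreover, $\sum_a[A_a,B_a(X)]=0$ when the sum is taken over an orthonormal basis of a single $N_i$.
\end{lemma}

\begin{proof}
We omit $X$ from the notation. Taking $w=\xi\wedge\eta$ in \eqref{hol} gives $[A_\xi,A_\eta]=0$ and $[A_\xi,B_\eta]=[A_\eta,B_\xi]$. As $\mathrm{ad}\,A_\xi$ and $\mathrm{ad}\,A_\eta$ are self-adjoint and commute,
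\begin{equation}\label{cross}
\<[A_\xi,B_\xi],[A_\eta,B_\eta]\>=\<[A_\eta,B_\xi],[A_\xi,B_\eta]\>=|[A_\xi,B_\eta]|^2.
\end{equation}
Let $\tau_i$ be the sum of the $[A_a,B_a]$ over a basis of $N_i$. Then $\<\tau_i,\tau_j\>\geq0$ by \eqref{cross}, whereas $\sum_i\tau_i=0$ by \eqref{basic}. Hence every $\tau_i$ vanishes. Summing \eqref{cross} over bases of $N_i$ and $N_j$ now gives $[A_\xi,B_\eta]=0$.
\end{proof}

We say that $N_i$ is \emph{active} on a block $E$ if the operators $A_\xi|_E$, $\xi\in N_i$, do not all commute with each other.

\begin{lemma}\label{active}
Let $E$ be a block at $x\in U$ with $\dim E\geq2$ and $B|_E\neq0$. Then:
\begin{enumerate}
\item[(a)] Only scalars commute with all the $A_\xi|_E$. In particular, these operators have no common proper nonzero invariant subspace.
\item[(b)] Exactly one summand $N_i$ is active on $E$. If $\eta\perp N_i$, then $A_\eta|_E$ is scalar and $B_\eta|_E=0$.
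\end{enumerate}
\end{lemma}

\begin{proof}
Restrict all operators to $E$. If a skew endomorphism $F$ commutes with $B_\eta(X)$ for all $X$, then the cubic form $B_\eta=\<B,\eta\>$ satisfies
\[
B_\eta(FX,Y,Z)=-B_\eta(X,FY,Z)=B_\eta(X,Y,FZ)=-B_\eta(FX,Y,Z).
\]
So $F(E)$ lies in the subspace $\ker B_\eta=\bigcap_X\ker B_\eta(X)$.

(a) Suppose that $\CC_x|_E$ contains a skew element $F\neq0$. The span of $\CC_xF(E)$ is invariant under $\CC_x$ and under the shape operators, so it equals $E$. By Lemma \ref{commutant} and the observation above, it lies in every $\ker B_\eta$. This contradicts $B|_E\neq0$. Hence all elements of $\CC_x|_E$ are self-adjoint, and so this algebra is commutative. The eigenspaces of its elements are then invariant under $\CC_x$ and under the shape operators. By minimality of $E$, these elements are scalar.

(b) If $N_j$ is not active, its shape operators commute with all shape operators, so they are scalar by (a). As $\dim E\geq2$, some $N_i$ must therefore be active. Choose $\xi,\xi'\in N_i$ with $F=[A_\xi,A_{\xi'}]\neq0$. Let $E'$ be the smallest subspace that contains $F(E)$ and is invariant under the shape operators of $N_i$. By Lemma \ref{summands} it is invariant under the remaining shape operators too, so $E'=E$.

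Let $\eta\perp N_i$. By Lemma \ref{summands} again, $\ker B_\eta$ contains $F(E)$ and is invariant under the shape operators of $N_i$. Thus $B_\eta=0$. A second active summand would now force $B|_E=0$.
\end{proof}

The next lemma shows that the conclusion of Proposition \ref{vanish} forces $B$ to vanish.

\begin{lemma}\label{diagonal}
Let $E$ be a block with $\dim E\geq2$ over an open subset of $U$. Suppose that $[A_\xi,B_\xi(X)]|_E=0$ there for all normal vectors $\xi$ and all $X\in E$. Then $B|_E=0$.
\end{lemma}

\begin{proof}
Restrict all operators to $E$. Call $\xi$ \emph{regular} if the number of distinct eigenvalues of $A_\xi$ is constant near $\xi$ in the total space of the normal bundle. The regular vectors form an open dense set, on which the eigenvalues and eigenspaces are smooth.

Let $\xi$ be regular and extend it by parallel transport along a curve with velocity $X$. If $\pi$ is the projection onto the eigenspace of an eigenvalue $\lambda$, differentiation gives $\pi B_\xi(X)\pi=\lambda'\pi$. Since $B_\xi(X)$ commutes with $A_\xi$, it is scalar on each eigenspace of $A_\xi$. In particular,
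\begin{equation}\label{BB}
[B_\eta(X),B_\eta(Y)]=0
\end{equation}
for all regular $\eta$, and hence for all $\eta$.

Suppose that $B|_E\neq0$, and fix a regular $\xi$ with $B_\xi\neq0$. Let $(e_i)$ be an orthonormal basis of $E$ with $A_\xi e_i=\lambda_ie_i$. Write
\[
\al_{ij}=\al(e_i,e_j),\qquad B_{ijk}=B(e_i,e_j,e_k),\qquad b_i=\<B_{iii},\xi\>.
\]
Every $B_\xi(X)$ is diagonal, so by symmetry $\<B_{ijk},\xi\>=0$ unless $i=j=k$. Thus $J=\{i:b_i\neq0\}$ is nonempty. For $i\in J$, the operator $B_\xi(e_i)$ has rank one and is scalar on the eigenspace of $\lambda_i$. So $\lambda_i$ is simple, and we can define the normal vectors
\[
\omega_{ij}=\frac{\al_{ij}}{\lambda_i-\lambda_j},\qquad i\in J,\ j\neq i.
\]
Polarizing the hypothesis gives $[A_\xi,B_\eta(e_k)]=[B_\xi(e_k),A_\eta]$ for all $\eta$. The $(i,j)$ entry of this equation says that $(\lambda_i-\lambda_j)B_{ijk}=b_k(\delta_{ki}-\delta_{kj})\al_{ij}$. Hence, for $i\in J$ and $j\neq i$,
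\begin{equation}\label{components}
B_{iij}=b_i\omega_{ij},\qquad B_{ijj}=-b_j\omega_{ij},\qquad B_{ijk}=0\ \text{ if }k\neq i,j.
\end{equation}
By \eqref{basic} we have $\sum_k\<B_{ijk},\al_{kl}\>=0$, which becomes
\begin{equation}\label{balance}
b_i\<\al_{ij},\al_{il}\>=b_j\<\al_{ij},\al_{jl}\>\qquad\text{for }i\in J,\ j\neq i\text{ and all }l.
\end{equation}
Taking $l=j$, we see that $\al_{ij}=0$ if $i\in J$ and $j\notin J$.

We claim that, for distinct $i,j,k\in J$,
\begin{equation}\label{sign}
b_ib_j\<\al_{ik},\al_{jk}\>\geq0.
\end{equation}
By \eqref{BB}, $\<B_\eta(e_i)e_i,B_\eta(e_j)e_k\>=\<B_\eta(e_j)e_i,B_\eta(e_i)e_k\>$. Substitute \eqref{components} and divide by $b_i$. With $x=\<\omega_{ij},\eta\>$, $y=\<\omega_{jk},\eta\>$ and $z=\<\omega_{ki},\eta\>$, the result is
\[
b_jxy+b_kyz+b_izx=0.
\]
This quadratic form on $\R^3$ is nondegenerate, so a subspace on which it vanishes has dimension at most one. Since $\eta$ is arbitrary, $\al_{ij}$, $\al_{jk}$ and $\al_{ik}$ are multiples of a single vector. By \eqref{balance}, the numbers
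\[
b_i\<\al_{ij},\al_{ik}\>,\qquad b_j\<\al_{ij},\al_{jk}\>,\qquad b_k\<\al_{ik},\al_{jk}\>
\]
have a common value $s$. Their product is $s^3=b_ib_jb_k|\al_{ij}|^2|\al_{jk}|^2|\al_{ik}|^2$, so $b_ib_jb_ks\geq0$. Division by $b_k^2$ proves \eqref{sign}.

Finally, let $i,j\in J$ be distinct. In the sum
\[
0=b_ib_j\,\III(e_i,e_j)=\sum_kb_ib_j\<\al_{ik},\al_{jk}\>,
\]
the terms $k=i$ and $k=j$ equal $b_j^2|\al_{ij}|^2$ and $b_i^2|\al_{ij}|^2$, by \eqref{balance}. The terms with $k\notin J$ vanish, and the others are nonnegative by \eqref{sign}. So $\al_{ij}=0$ in this case as well. We conclude that each $e_i$ with $i\in J$ is an eigenvector of all shape operators. This contradicts Lemma \ref{active}(a).
\end{proof}

\begin{proposition}\label{large}
Let $E$ be a block at $x\in U$ with $\dim E\geq2$ and $B|_E\neq0$. Then the summand that is active on $E$ is large.
\end{proposition}

\begin{proof}
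Call this summand $N_1$. It has dimension at least two. We work in a neighborhood of $x$ where $B|_E\neq0$ and $N_1$ remains active. By Lemma \ref{active},
\begin{equation}\label{umbilical}
\al|_{E\times E}=\al^1+\<\cdot,\cdot\>\eta,
\end{equation}
where $\al^1$ takes values in $N_1$ and $\eta$ is a section of $N_1^\perp$ which is parallel along $E$. Suppose that $N_1$ is not large. There are two cases.

\medskip
a) $\dim N_1\geq3$. The holonomy on $N_1$ is an $s$-representation of rank at least two, or is $Spin(9)$. By \eqref{hol} and Lemma \ref{summands}, Proposition \ref{vanish} applies to $\xi\mapsto A_\xi$ and $\xi\mapsto B_\xi(X)$ on $W=N_1$. So $[A_\xi,B_\xi(X)]=0$ for $\xi\in N_1$. By Lemma \ref{active}(b), the same holds on $E$ for every normal vector $\xi$. Lemma \ref{diagonal} gives $B|_E=0$, a contradiction.

\medskip
b) $\dim N_1=2$. The algebra here is that of \cite[Section 3]{Fr}. For each orthonormal basis $\xi,\xi'$ of $N_1$ we have $A_\xi^2+A_{\xi'}^2=(1-|\eta|^2)I$ on $E$. So $A_\xi^2$ commutes with all shape operators on $E$, and is therefore scalar. By polarization, $A_\xi A_{\xi'}+A_{\xi'}A_\xi$ is scalar too. If $v\in E$ is an eigenvector of $A_\xi$, it follows that $v$ and $A_{\xi'}v$ span an invariant subspace. Hence $\dim E=2$. As $N_1$ is active, $A_\xi|_E$ is not scalar. Since its square is scalar, it is traceless.

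On a leaf of $E$, the bundle $N_1$ and the form $\al^1$ satisfy the Gauss, Codazzi and Ricci equations for the constant curvature $\tilde c=c+|\eta|^2$. Locally they define a minimal surface in $\Q^4_{\tilde c}$ of constant Gaussian curvature $\tilde c-(1-|\eta|^2)$. By Theorem \ref{surfaces}, $\al^1$ is parallel along the leaf. Again $B|_E=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $B$ vanishes identically, and apply Theorem \ref{ferus}. By local irreducibility there is only one factor. By local fullness, that factor is a symmetric $R$-space and the sphere containing it is all of $\Q_c^{n+p}$. It is minimal, hence Einstein by \eqref{ricci}. This is (i).

Otherwise $B\neq0$ at some point $x\in U$. By local irreducibility, $TM$ is the only block near $x$. Its active summand $N_1$ is large by Proposition \ref{large}, and \eqref{umbilical} holds near $x$ with $\eta$ parallel. Suppose that $N_1\neq N_fM$. If $\eta\neq0$, then $\eta$ is a parallel umbilical normal field. If $\eta=0$, then $\al$ takes values in a proper parallel subbundle. In either case a neighborhood of $x$ is mapped into a totally umbilical hypersurface \cite[Chapter 2]{DT}, which is excluded. So $N_1=N_fM$, and (ii) holds.
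\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
By Proposition \ref{large}, over $U$ the tensor $B$ vanishes on every block of dimension at least two. We first show that $U=M^n$.

Let $e$ be a local parallel unit field spanning a one-dimensional block, and put $\zeta=B(e,e,e)$. By \eqref{basic}, $A_\zeta e=0$. Since $e$ is parallel, the Gauss equation gives
\[
\<\al(e,e),\al(Y,Z)\>=-c\<Y,Z\>\qquad\text{for }Y,Z\perp e.
\]
Differentiating along $e$ and using $B(e,Y,Z)=0$, we get $\<\zeta,\al(Y,Z)\>=0$. Hence $A_\zeta=0$. So the values of $B$ are orthogonal to the values of $\al$ over $U$, and by continuity everywhere. It follows that the operator $\Phi$ in the proof of Lemma \ref{commutant} is parallel on $M^n$. Therefore $\CC=\ker(\Phi-I)$ has constant dimension, and $U=M^n$.

The blocks now split $f$ as an extrinsic product near every point. The second fundamental form of a factor is the restriction of $\al$, and $N_fM$ restricts to a parallel subbundle of its normal bundle. So every factor has homothetic Gauss map. The one-dimensional factors are curves of constant curvature. The others have parallel second fundamental form and decompose as in Theorem \ref{ferus}. Each symmetric $R$-space that appears has homothetic Gauss map and is minimal in a totally umbilical sphere. By \eqref{ricci}, it is Einstein.
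\end{proof}

\begin{remark}\label{consequences}
We note three consequences.

(1) Di Scala \cite{Di} conjectured that minimal Einstein submanifolds of Euclidean space are totally geodesic. This is true, in any codimension, if the normal holonomy has no large summand. Indeed, a counterexample would have homothetic Gauss map by \eqref{ricci}, and for $c=0$ every factor in Theorem \ref{product} has nonzero mean curvature.

(2) If the immersion in Theorem \ref{main} has parallel mean curvature vector, then it is minimal and Einstein. For in case (ii) there is no nonzero parallel normal field.

(3) The third fundamental form of an isotropy irreducible orbit is a constant multiple of the metric. Hence a full, locally irreducible, isotropy irreducible orbit of dimension at least two in a sphere is a symmetric $R$-space if its normal holonomy is not transitive. This is a case of the conjecture of Olmos discussed in \cite{OR}.
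\end{remark}

\section{Proofs of Theorems \ref{three} and \ref{universal}}

We now construct the counterexamples, and conclude with the questions that are left open.

\begin{proof}[Proof of Theorem \ref{three}]
(a) Regard $f(q)=(2q,qi\bar q)$ as a map into $\mathbb H\times\mathrm{Im}\,\mathbb H=\R^7$. It is an equivariant embedding with $|f|^2=5$, so it suffices to compute at $q=1$. Along $q=\exp(tx)$, its first two derivatives at $t=0$ are
\[
(2x,[x,i])\qquad\text{and}\qquad(-2|x|^2,[x,[x,i]]).
\]
The vectors $e_1=i/2$, $e_2=j/\sqrt8$, $e_3=k/\sqrt8$ are orthonormal for the induced metric. An orthonormal normal basis in $\R^7$ is
\[
\nu_1=(1,0),\quad\nu_2=(0,i),\quad\nu_3=(k,-j)/\sqrt2,\quad\nu_4=(j,k)/\sqrt2.
\]
Polarizing the second derivative and taking normal components, we find
\[
\al_{11}=-\frac{\nu_1}2,\quad\al_{22}=\al_{33}=-\frac{\nu_1+2\nu_2}4,\quad\al_{12}=-\frac{\nu_3}4,\quad\al_{13}=\frac{\nu_4}4,\quad\al_{23}=0.
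\]
By \eqref{third}, $\III=\frac38\<\cdot,\cdot\>$ in $\R^7$. In $\Sph^6(\sqrt5)$ we therefore have $\III=(\frac38-\frac15)\<\cdot,\cdot\>$.

By the Gauss equation, the curvature operator has eigenvalues $\frac1{16},\frac1{16},\frac5{16}$. So the metric has positive curvature, which makes $f$ locally irreducible, and its Ricci eigenvalues are $\frac18,\frac38,\frac38$. Finally, $\tr\al=-(\nu_1+\nu_2)$ is not proportional to the position vector $2\nu_1+\nu_2$. Thus $f$ is not minimal in the sphere.

\medskip
(b) Write the flat ambient spaces of $\Q_c^3$ and $\Q_c^5$ as $\mathbb C\times\mathbb E$ and $\mathbb C^2\times\mathbb E$. Here $\mathbb E$ is a line if $c=0$, a Euclidean plane if $c>0$, and a Lorentz plane if $c<0$. Let $\rho e^{i\theta}$ be the first coordinate on $\Q_c^3$. The gradients of $\rho$ and $\theta$ in $\Q_c^3$ are orthogonal, and $|\nabla\log\rho|^2=\rho^{-2}-c$.

Let $\Gamma=(\gamma,z)$ be a unit speed curve in $\Q_c^3$ with $\gamma\neq0$, tangent $T$ and curvature vector $\kappa$. The surface
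\[
f(t,s)=(\gamma(t)\cos s,\ \gamma(t)\sin s,\ z(t))
\]
has metric $dt^2+\rho^2ds^2$ and is equivariant in $s$. Put $X=\partial_s/\rho$. At $s=0$ we have
\[
\al(T,T)=\kappa,\qquad\al(X,X)=-(\nabla\log\rho)^\perp,\qquad\al(T,X)=d\theta(T)\,\nu,
\]
where $\perp$ denotes the component orthogonal to $T$, and $\nu=(0,i\gamma/\rho,0)$ is orthogonal to $\Q_c^3$. Hence $\III(T,X)=0$ and
\begin{align*}
\III(T,T)&=|\kappa|^2+d\theta(T)^2,\\
\III(X,X)&=|\nabla\log\rho|^2-d\log\rho(T)^2+d\theta(T)^2=:\Psi(T).
\end{align*}
Regard $\Psi$ as a function on the unit tangent bundle of $\Q_c^3\cap\{\rho>0\}$. Let $\chi$ be its derivative along the geodesic flow and $G$ its gradient along the fibers. Then $\frac d{dt}\Psi(T)=\chi+\<G,\kappa\>$ along $\Gamma$.

At a point where $\rho^{-2}>2|c|$, choose a unit vector $T_0\perp\nabla\rho$ which is neither parallel nor orthogonal to $\nabla\theta$. Then $G(T_0)=2\,d\theta(T_0)(\nabla\theta)^\perp$ is nonzero and orthogonal to $\nabla\rho$. Also $\chi(T_0)=0$, because $d\rho(T_0)=0$ and $\rho^2\theta'$ is constant along geodesics. For $T$ near $T_0$, let $N(T)$ be the unit vector orthogonal to $T$ and $G(T)$, with $N(T_0)=\nabla\rho/|\nabla\rho|$. Define $\Gamma$ by the initial velocity $T_0$ and the analytic differential equation
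\[
\kappa=-\frac{\chi}{|G|^2}\,G+\Big(\Psi-d\theta(T)^2-\frac{\chi^2}{|G|^2}\Big)^{1/2}N.
\]
The radicand equals $|\nabla\log\rho|^2>0$ at $T_0$, so a solution exists for small $t$. Along it $\Psi$ is a positive constant and $\III(T,T)=\Psi$. Thus the Gauss map of $f$ is homothetic.

By \eqref{ricci}, the Gaussian curvature is $c-\Psi+2|H|^2$. At $t=0$ we have $\kappa=\nabla\log\rho$, so $H=0$ and the curvature equals $c-\Psi<0$. If it were constant, $f$ would be a minimal surface of constant negative curvature which is not totally geodesic. Theorem \ref{surfaces} rules this out. By analyticity, no open subset of the surface is flat, and so $f$ is locally irreducible.
\end{proof}

We turn to Theorem \ref{universal}. Let $g$ be the metric of the compact manifold $M^n$ and $\nabla$ its Levi-Civita connection. For any smooth map $u:M^n\to\R^N$ define a pair of symmetric tensors by
\[
\DD(u)=\Big(\<du,du\>,\ \sum_i\<\nabla^2u(\cdot,e_i),\nabla^2u(\cdot,e_i)\>\Big),
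\]
where $(e_i)$ is $g$-orthonormal. If $u$ is isometric, then $\DD(u)=(g,\III_u)$. Moreover $\DD(tu)=t^2\DD(u)$, and $\DD(u,v)=\DD(u)+\DD(v)$ for maps into a product.

Call $u$ \emph{$4$-free} if its partial derivatives of orders one to four are linearly independent at each point. This is an open condition. Such maps exist: compose any embedding with the map given by all monomials of degree at most four.

\begin{lemma}\label{open}
If $u_0:M^n\to\R^N$ is $4$-free, then $\DD(C^\infty(M^n,\R^N))$ contains a $C^\infty$ neighborhood of $\DD(u_0)$.
\end{lemma}

\begin{proof}
We use the following form of the Nash--Moser theorem \cite[Theorem III.1.1.3]{Ha}: a smooth tame map between tame Fr\'echet spaces, defined on an open set where its derivative has a smooth tame family of right inverses, is locally surjective. Nonlinear differential operators on a compact manifold are smooth tame maps. So it suffices to solve $\DD'(u)v=(h,k)$, for $4$-free $u$, by a differential operator in $(u,h,k)$ that is linear in $(h,k)$.

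Let $u_j$ be the symmetrization of $\nabla^ju$. Given a symmetric $4$-tensor $\Theta$, there is at each point a unique $v$ in the span of the values of $u_1,\dots,u_4$ such that
\[
\<v,u_1\>=0,\qquad\<v,u_2\>=-\tfrac12h,\qquad\<v,u_3\>=0,\qquad\<v,u_4\>=\Theta.
\]
Differentiating the first equation gives $\<dv,du\>=\frac12h$. So the first component of $\DD'(u)v$ is $h$.

By the Ricci identities, $\nabla^3u-u_3$ is linear in $du$, and $\nabla^4u-u_4$ is linear in $du$ and $\nabla^2u$, with coefficients depending only on $g$. Hence $\<v,\nabla^3u\>=0$, and $\<v,\nabla^4u\>-\Theta$ is linear in $h$. Apply the identity
\[
\<\nabla_i\nabla_jv,w\>=\nabla_i\nabla_j\<v,w\>-\nabla_i\<v,\nabla_jw\>-\nabla_j\<v,\nabla_iw\>+\<v,\nabla_j\nabla_iw\>
\]
to $w=\nabla^2u$. It shows that the second component of $\DD'(u)v$ is $2\tr\Theta+Lh$, where $L$ is a linear differential operator depending only on $g$. The trace from symmetric $4$-tensors to symmetric $2$-tensors is surjective. Using a fixed right inverse of it, choose $\Theta$ with $2\tr\Theta=k-Lh$. This gives the required operator.
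\end{proof}

\begin{lemma}\label{twist}
For every positive definite symmetric $2$-tensor $k$ on $M^n$ there are maps $z_t$ into a fixed Euclidean space such that $\DD(z_t)\to(0,k)$ in $C^\infty$ as $t\to\infty$.
\end{lemma}

\begin{proof}
At a given point, $k$ is the sum of the squares of $n(n+1)/2$ covectors whose squares form a basis of the symmetric tensors. Extend these covectors to differentials of functions on $M^n$. The coefficients of $k$ in the resulting basis remain positive nearby. Using cutoff functions whose squares form a partition of unity, we obtain a finite sum
\[
k=\sum_ja_j^2\,|d\phi_j|^2\,d\phi_j\otimes d\phi_j,\qquad a_j,\phi_j\in C^\infty(M^n).
\]
Let $z_t$ be the map with complex components $t^{-2}a_je^{it\phi_j}$. The oscillating factors cancel in $\DD(z_t)$. What remains is a polynomial in $1/t$ with smooth coefficients and constant term $(0,k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
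By Nash's theorem \cite{Na}, every compact Riemannian manifold has a smooth isometric embedding into some Euclidean space. So the first assertion follows from the second.

Let $f_0$ be an isometric immersion with $\III_{f_0}<r^{-2}g$. Take a $4$-free map $u$, scaled so that $\<du,du\><g$. By Nash's theorem there is an embedding $w$ with $\<dw,dw\>=g-\<du,du\>$. For small $\varepsilon>0$, the map
\[
F=\big(\sqrt{1-\varepsilon}\,f_0,\ \sqrt\varepsilon\,w,\ \sqrt\varepsilon\,u\big)
\]
is isometric and $k=r^{-2}g-\III_F$ is positive definite. Take $z_t$ as in Lemma \ref{twist}. For large $t$, Lemma \ref{open} provides a map $\tilde u$ such that
\[
\DD(\tilde u)=\DD(\sqrt\varepsilon\,u)+(0,k)-\DD(z_t).
\]
Then $f=(\sqrt{1-\varepsilon}\,f_0,\sqrt\varepsilon\,w,\tilde u,z_t)$ is an embedding, because $w$ is. It satisfies $\DD(f)=\DD(F)+(0,k)=(g,r^{-2}g)$, which proves the theorem.
\end{proof}

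\begin{remark}
The orthogonal and unitary groups cannot be removed from Theorem \ref{main}(ii). The example of Theorem \ref{three}(a) is locally full and not Einstein, so its normal holonomy is $SO(3)$. For $m\geq2$, the full minimal $2$-sphere of constant curvature in $\Sph^{2m+2}$ does not have parallel second fundamental form. Its normal bundle carries a parallel complex structure, given by its isotropic osculating spaces \cite{Ca}. So its normal holonomy is $U(m)$.

We do not know whether $Sp(m)Sp(1)$, $m\geq2$, occurs. Our results also leave open Di Scala's conjecture for large normal holonomy, and the existence of counterexamples to de Freitas' conjecture in $\R^{n+3}$ with $n\geq3$.
\end{remark}

\end{document}
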